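\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of well-posedness for stochastic\\
transport equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
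We give a short proof of the theorem of Neves and Olivera on the Dirichlet
problem for stochastic transport equations with $BV$ drift: bounded solutions
have strong traces, and there is exactly one solution for given bounded data.
The proof uses the parabolic equation satisfied by second moments. One test
function gives the trace, the boundary condition and uniqueness, and one energy
estimate replaces Ambrosio's commutator theorem. No flow is needed for the
non-regular drift. We also show that the original weak formulation needs a
correction at the boundary, without which existence fails. Uniqueness is proved
for both formulations.
\end{abstract}

\section{Introduction}

Transport equations whose velocity is perturbed by white noise go back to
Ogawa's work \cite{Og} on waves in random media. We study such an equation in a
bounded domain $U\subset\R^d$ with $C^2$ boundary $\Gamma$ and outward normal
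$\nn$. With $U_T=[0,T]\times U$ and $\Gamma_T=(0,T)\times\Gamma$, the problem is
\begin{equation}\label{ibvp}
\left\{
\begin{aligned}
&du+b\cdot\nabla u\,dt+\nabla u\circ dB_t=0\quad\text{in }U_T,\\
&u|_{t=0}=u_0,\qquad u|_{\Gamma_T}=u_b .
\end{aligned}\right.
\end{equation}
The process $B$ is a $d$-dimensional Brownian motion on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with the usual conditions. The
filtration may be larger than that of $B$. The data $u_0\in L^\infty(U)$ and
$u_b\in L^\infty(\Gamma_T)$ are deterministic, and so is the drift. We assume
\begin{gather}
b\in L^1\big((0,T);BV_\loc(\R^d;\R^d)\big),\qquad
\dive b\in L^1_\loc((0,T)\times\R^d),\qquad |b(t,x)|\le\alpha(t),\label{H1}\\
\dive b(t,x)\le\lambda(t),\label{H2}
\end{gather}
with non-negative $\alpha,\lambda\in L^1(0,T)$. These are the hypotheses of
Neves and Olivera \cite{NO}, except that they take the $BV$ norm in $L^q(0,T)$
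with $q>2$.

In the whole space, the deterministic theory is due to DiPerna and Lions
\cite{DL} for Sobolev drifts and to Ambrosio \cite{Am} for $BV$ drifts.
Flandoli, Gubinelli and Priola \cite{FGP} discovered that noise can restore
uniqueness. Attanasio and Flandoli \cite{AF} treated $BV$ drifts with noise.
They first renormalize the solution, using Ambrosio's estimates and Alberti's
rank-one theorem, and then apply an energy estimate to the parabolic equation
for $\E\beta(u)$. Fedrizzi, Neves and Olivera \cite{FNO} control commutators by
the $H^1$ regularity of expected values, in a class of solutions for which this
regularity is assumed.

For bounded domains without noise, Bardos \cite{Ba} solved the problem with
Lipschitz drift and data on the influx part of the boundary. Traces of weak
solutions were constructed by Mischler \cite{Mi} and Boyer \cite{Bo}, and the
$BV$ case was studied by Crippa, Donadello and Spinolo \cite{CDS}.

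With noise and smooth coefficients, Funaki \cite{Fu} built solutions from
backward characteristics stopped at the boundary; see \cite{CI,GG} for related
formulas. The non-regular case is the subject of \cite{NO}, whose results are
the existence of strong traces, and existence and uniqueness for \eqref{ibvp}
(Theorems 2.7, 2.10 and 3.2 there). That proof is the only one we know. It uses
Ambrosio's commutator theorem, stochastic flows for singular drifts \cite{FF},
the convergence of exit times, and a Stratonovich--It\^o conversion on $\Gamma$
which involves the mean curvature.

We prove the three results without these tools (Theorems \ref{trace},
\ref{exist} and \ref{unique}). Let
\[
L=\partial_t+b\cdot\nabla-\tfrac12\Delta .
\]
If $w$ is a mollification of a solution, or the difference of two
mollifications, then $L(\E w^2)$ is bounded in $L^1$. This needs only the
elementary bound on the commutator. We use it in two ways.
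\begin{itemize}
\item We test with a piecewise quadratic function of the distance to $\Gamma$.
This compares averages over boundary layers of different widths and gives the
strong trace. The same test function carries the boundary condition through
weak limits, and gives the Gronwall inequality for uniqueness.
\item We apply the energy estimate to $\E|\ve\nabla u_\ve|^2$, where $u_\ve$ is
the mollified solution. The resulting $H^1$ bound prevents this quantity from
concentrating on the singular set of $Db$, and renormalization follows.
\end{itemize}
Apart from this we use It\^o's formula, the stochastic Fubini theorem, the law
of the iterated logarithm, weak compactness and basic facts on $BV$ functions.

Several ingredients are borrowed. Traces are obtained as limits of inward
mollifications in \cite{Mi,Bo,NO}. The approximate solutions are Funaki's, and
the weak limit is taken as in \cite{FGP}. Boundary layer test functions are
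familiar from degenerate parabolic problems, see \cite{MPT}. The energy estimate
for expected values comes from \cite{AF}; the difference is that we use it to
prove renormalization. The divergence form of the commutator is that of
Constantin, E and Titi \cite{CET}.

\medskip
Our statements differ from those of \cite{NO} in the treatment of test functions
$\vp$ that do not vanish near $\Gamma$. \emph{With the weak formulation as
printed there, the existence theorem is false}, already for $b=0$ and $u_b=0$
(Proposition \ref{false}). The reason is that the Stratonovich integral over
$\Gamma$ is not determined by the boundary values alone. We therefore define the
trace as a strong limit, and we prove the integral identities of \cite{NO} with
their Stratonovich integrals taken as limits from inside $U$. For such $\vp$ we
also drop the requirement that $\int_Uu\vp\,dx$ be a semimartingale, because it
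fails in general (Proposition \ref{nosemi}). Uniqueness is proved both for the
corrected formulation and for the printed one. The Appendix serves only for this
comparison.

\section{Existence of Weak Solutions}

In this section only \eqref{H1} is assumed.

\subsection{Preliminaries and background}

We write $\ip fg=\int_Ufg\,dx$, and extend solutions by zero outside $U$. We fix
a Borel representative of $b$ with $|b|\le\alpha$ everywhere. Note that
$\dive b\in L^1((0,T)\times K)$ for bounded $K$, since $|\dive b|\le C|Db|$. Put
\[
A\vp=\dive(b\vp)+\tfrac12\Delta\vp .
\]
Let $O\subset U$ be open, $v$ bounded and $f$ integrable. We say that $Lv=f$ in
$O$ when
\begin{equation}\label{par}
\ip{v(t)}\vp=\ip{v(0)}\vp+\int_0^t\big(\ip v{A\vp}+\ip f\vp\big)\,ds
\qquad\text{for all }t\in[0,T],\ \vp\in C_c^\infty(O).
\end{equation}

Let $h$ be the signed distance to $\Gamma$, positive in $U$, and let $p(x)$ be
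the point of $\Gamma$ nearest to $x$. There is $\delta_0>0$ such that, on
$\{|h|\le\delta_0\}$, the function $h$ is $C^2$, $\nabla h=-\nn\circ p$, and the
coordinates $x=r-s\nn(r)$ have Jacobian $1+O(s)$; see \cite[Section 14.6]{GT}.
For $0<a<\delta_0$ we define boundary layers and layer averages by
\[
\Sigma_a=\{0<h<a\},\qquad
\Lambda_a^tf=\frac1a\int_0^t\!\!\int_{\Sigma_a}f\,dx\,ds,\qquad
\Lambda_a=\Lambda_a^T .
\]
In particular $|\Sigma_a|\le Ca$.

\bigskip
\noindent$\circ$ {\bf Distributional solutions}

\begin{definition}
A field $u\in L^\infty(U_T\times\Omega)$ is a \emph{distributional solution}
with initial datum $u_0$ if, for every $\vp\in C_c^\infty(U)$, the process
$\ip u\vp$ has a version which is a continuous semimartingale and satisfies
\begin{equation}\label{strat}
\ip{u(t)}\vp=\ip{u_0}\vp+\int_0^t\ip u{\dive(b\vp)}\,ds
+\int_0^t\ip u{\nabla\vp}\circ dB_s .
\end{equation}
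\end{definition}

The equation for $\partial_j\vp$ shows that the covariation of
$\ip u{\partial_j\vp}$ with $B^j$ is $\int_0^t\ip u{\partial_j^2\vp}\,ds$. So
\eqref{strat} is equivalent to
\begin{equation}\label{ito}
\ip{u(t)}\vp=\ip{u_0}\vp+\int_0^t\ip u{A\vp}\,ds
+\int_0^t\ip u{\nabla\vp}\cdot dB_s .
\end{equation}
Using a countable dense set of test functions, we choose a version of $u$ which
is weakly-$*$ continuous in $t$, progressively measurable, and bounded by
$\|u\|_\infty$ everywhere. Taking expectations in \eqref{ito} gives $L(\E u)=0$
in $U$.

A \emph{kernel} is a smooth function $k$ with compact support in the unit ball.
We set $k_\ve=\ve^{-d}k(\cdot/\ve)$ for $0<\ve\le1$. The letter $\rho$ denotes a
non-negative kernel of integral one.

\begin{lemma}\label{moll}
Let $u$ be a distributional solution, $k$ a kernel, and $O\subset U$ an open set
with $O-\ve\supp k\subset U$. Then $w=u*k_\ve$ satisfies, at each point of $O$,
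\begin{equation}\label{molleq}
dw+\big(b\cdot\nabla w-\tfrac12\Delta w\big)\,dt+\nabla w\cdot dB_t=R\,dt,
\end{equation}
where $\|R\|_{L^1(U_T)}\le C$ uniformly in $\ve$ and $\omega$. If $w$ is such a
mollification, or the difference of two of them, then $\E w^2$ is bounded and
$L(\E w^2)$ is bounded in $L^1((0,T)\times O)$, uniformly in the scales of
mollification.
\end{lemma}

\begin{proof}
Taking $\vp=k_\ve(x-\cdot)$ in \eqref{ito} gives \eqref{molleq} with
\[
R(x)=\int u(x-\ve z)\Big[\frac{b(x)-b(x-\ve z)}\ve\cdot\nabla k(z)
+\dive b(x-\ve z)\,k(z)\Big]dz .
\]
The bound on $R$ follows from
$\|b(t)-b(t,\cdot-y)\|_{L^1(U)}\le|y|\,|Db(t)|(U')$ for $|y|\le1$, where $U'$ is
a fixed large ball. For $\beta\in C^2(\R)$, It\^o's formula and the identity
$\Delta\beta(w)=\beta'(w)\Delta w+\beta''(w)|\nabla w|^2$ give
\begin{equation}\label{chain}
d\beta(w)+\big(b\cdot\nabla-\tfrac12\Delta\big)\beta(w)\,dt
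+\nabla\beta(w)\cdot dB_t=\beta'(w)R\,dt .
\end{equation}
Hence $\E w^2$ is smooth in $x$ and absolutely continuous in $t$, and
$L(\E w^2)=2\E(wR)$, both almost everywhere and in the sense of \eqref{par}.
Since \eqref{molleq} is linear in $(w,R)$, the same applies to differences.
\end{proof}

\medskip
\noindent$\circ$ {\bf Solutions for regular coefficients}

\medskip
Suppose for the moment that $b$ is bounded and smooth in $x$, with bounded
$x$-derivatives. After subtracting $B_t$, the equation
\[
X_t(y)=y+\int_0^tb(s,X_s(y))\,ds+B_t
\]
is an ordinary differential equation for each $\omega$. So $X_t$ is a
diffeomorphism of $\R^d$, with Jacobian $J_t=\exp\int_0^t\dive b(s,X_s)\,ds$.
Let $Y_{s,t}=X_s\circ X_t^{-1}$. Given a bounded Borel function $u_0$ and
$g\in C([0,T]\times\Gamma)$, define for $x\in U$, as in \cite{Fu},
\begin{equation}\label{formula}
u(t,x)=\begin{cases}
u_0(Y_{0,t}(x))&\text{if $Y_{s,t}(x)\in U$ for all $s\in[0,t]$},\\
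g(\kappa,Y_{\kappa,t}(x))&\text{otherwise},
\end{cases}
\end{equation}
where $\kappa=\kappa(t,x)=\max\{s\le t:Y_{s,t}(x)\notin U\}$. This is a Borel
function of $(t,x,B_{\cdot\wedge t})$, and so it is progressively measurable.

\begin{lemma}\label{regular}
The field \eqref{formula} is a distributional solution. For each
$(t,r)\in\Gamma_T$, almost surely $u(t,x)\to g(t,r)$ as $x\to r$ within $U$.
\end{lemma}

\begin{proof}
1. Fix $\vp\in C_c^\infty(U)$ and $y\in\R^d$. Put $K_t=u(t,X_t(y))$ and
$Z_t=\vp(X_t(y))J_t(y)$. By It\^o's formula,
\[
dZ_t=J_t\,A\vp(t,X_t)\,dt+J_t\,\nabla\vp(X_t)\cdot dB_t .
\]
Let $\sigma_1\le\tau_1\le\sigma_2\le\cdots$ be the successive stopping times at
which $X(y)$ hits $\supp\vp$ and then leaves $U$. By continuity, finitely many
of them lie in $[0,T]$. By \eqref{formula}, $K$ is constant on each
$[\sigma_i,\tau_i)$. Outside these intervals, the continuous process $Z$ and
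both coefficients of $dZ$ vanish. Summing over the intervals, we get
\[
K_tZ_t=u_0(y)\vp(y)+\int_0^tK_s\,dZ_s ,
\]
an elementary case of the balayage formula \cite[Chapter VI]{RY}. We integrate
in $y$. The stochastic Fubini theorem applies, because the integrands are
bounded and vanish for $|y|>C+\sup_t|B_t|$. The change of variables $x=X_s(y)$
then gives \eqref{ito}.

\smallskip
2. Taylor's formula for $h$ at $r$ gives, as $s\uparrow t$,
\[
h(Y_{s,t}(r))=\nn(r)\cdot(B_t-B_s)+O\big(t-s+|B_t-B_s|^2\big).
\]
By the law of the iterated logarithm, almost surely this is negative for some
$s<t$ arbitrarily close to $t$. For any such $s$ and all $x$ near $r$ we have
$Y_{s,t}(x)\notin U$, and so $\kappa(t,x)\ge s$. Thus
$(\kappa,Y_{\kappa,t}(x))\to(t,r)$ as $x\to r$, and the continuity of $g$
concludes the proof.
\end{proof}

\subsection{Strong stochastic trace}

We now introduce the test function. For $0<a<\delta<\delta_0$, let
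$\theta\in C^{1,1}(\R)$ vanish on $(-\infty,0]$ and satisfy
\[
\theta''=a^{-1}\one_{(0,a)}-\delta^{-1}\one_{(0,\delta)} .
\]
Then $0\le\theta'\le\one_{(0,\delta)}$. The function $\Theta=\theta(h)$ equals
$(\delta-a)/2$ on $U\setminus\Sigma_\delta$, and
\begin{equation}\label{Theta}
0\le\Theta\le\frac\delta2,\qquad|\nabla\Theta|\le\one_{\Sigma_\delta},\qquad
\Big|\Delta\Theta-\frac{\one_{\Sigma_a}}a+\frac{\one_{\Sigma_\delta}}\delta\Big|
\le C\one_{\Sigma_\delta}.
\end{equation}
If $V\subset\R^d$ is open and $\zeta\in C_c^\infty(V)$, then $\zeta\Theta$ may be
used in \eqref{par} with $O=U\cap V$. To see this, mollify
$\zeta\,\theta(h-\eta)$, which has compact support in $O$, and let
$\eta\downarrow0$. The derivatives up to order two converge boundedly and almost
everywhere.

\begin{lemma}\label{layer}
Let $Lv=f$ in $U\cap V$, and let $\zeta\in C_c^\infty(V)$. For
$0<a<\delta<\delta_0$ and $t\in[0,T]$,
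\[
\big|\Lambda_a^t(\zeta v)-\Lambda_\delta^t(\zeta v)\big|
\le C\delta\,\big(\sup|v|+\|f\|_{L^1}\big).
\]
The constant depends only on $U$, $T$, $\zeta$ and upper bounds for
$\|\alpha\|_{L^1}$ and $\|\dive b\|_{L^1(U_T)}$.
\end{lemma}

\begin{proof}
Take $\vp=\zeta\Theta$ in \eqref{par}. By \eqref{Theta}, $|\vp|\le C\delta$ and
\[
\Big|A\vp-\frac\zeta2\Big(\frac{\one_{\Sigma_a}}a
-\frac{\one_{\Sigma_\delta}}\delta\Big)\Big|
\le C(1+\alpha)(\one_{\Sigma_\delta}+\delta)+C\delta\,|\dive b| .
\]
The integral of the right side over $U_T$ is at most $C\delta$.
\end{proof}

\begin{definition}
A function $\gamma u\in L^\infty(\Gamma_T\times\Omega)$ is the \emph{strong
stochastic trace} of $u$ if
\[
\lim_{a\to0}\Lambda_a\,\E|u-\gamma u\circ p|^2=0 .
\]
\end{definition}

\begin{theorem}\label{trace}
Under \eqref{H1}, every distributional solution $u$ has a unique strong
stochastic trace. It is progressively measurable, and
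$|\gamma u|\le\|u\|_\infty$.
\end{theorem}

\begin{proof}
1. Cover $\Gamma$ by finitely many balls $V_j$ with centres $r_j\in\Gamma$, so
small that $|\nabla h+\nn(r_j)|\le1/4$ on the doubled balls. Let $\rho^j$ be a
non-negative kernel of integral one, supported in $\{z\cdot\nn(r_j)>1/2\}$. For
$x\in V_j$, $z\in\supp\rho^j$ and small $\ve$, we have
$h(x-\ve z)\ge h(x)+\ve/4$. So Lemma \ref{moll} applies to
$u^j_\ve=u*\rho^j_\ve$ in $U\cap V_j$.

Choose non-negative $\zeta_j\in C_c^\infty(V_j)$ with sum one near $\Gamma$, and
put $w_\ve=\sum_j\zeta_ju^j_\ve$. Near $\Gamma$, convexity gives
$|w_\ve-w_\eta|^2\le\sum_j\zeta_j|u^j_\ve-u^j_\eta|^2$. We apply Lemma
\ref{layer} to $v=\E|u^j_\ve-u^j_\eta|^2$. For small $\delta$ and $0<a<\delta$
this yields
\begin{equation}\label{cauchy}
\Lambda_a\,\E|w_\ve-w_\eta|^2\le
\frac1\delta\sum_j\|u^j_\ve-u^j_\eta\|^2_{L^2(U_T\times\Omega)}+C\delta,
\end{equation}
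with $C$ independent of $a,\delta,\ve,\eta$. Each $u^j_\ve$ tends to $u$ in
$L^2(U_T\times\Omega)$. So the right side tends to zero if first $\ve,\eta\to0$
and then $\delta\to0$.

\smallskip
2. For fixed $\ve$, the field $w_\ve$ is Lipschitz in $x$, uniformly in
$(t,\omega)$. Letting $a\to0$ in \eqref{cauchy}, we see that the restrictions
$w_\ve|_\Gamma$ are Cauchy in $L^2(\Gamma_T\times\Omega)$. Their limit
$\gamma u$ is progressively measurable and bounded by $\|u\|_\infty$. Letting
$\eta\to0$ in \eqref{cauchy} instead, we see that
$\limsup_{a\to0}\Lambda_a\E|u-w_\ve|^2$ tends to zero with $\ve$. Therefore
\[
\limsup_{a\to0}\Lambda_a\E|u-\gamma u\circ p|^2
\le2\limsup_{a\to0}\Lambda_a\E|u-w_\ve|^2
+2\|w_\ve-\gamma u\|^2_{L^2(\Gamma_T\times\Omega)}
\xrightarrow[\ve\to0]{}0 .
\]
The trace is unique because
$\Lambda_a\E|g\circ p|^2\to\|g\|^2_{L^2(\Gamma_T\times\Omega)}$ for every bounded
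$g$.
\end{proof}

The definition shows that $\gamma$ is linear, and that
$\gamma(\beta(u))=\beta(\gamma u)$ for $\beta\in C^1(\R)$. The next proposition
gives the Green formula by which traces and weak solutions are defined in
\cite{NO}. It is not needed for existence or uniqueness. Let
$\chi_a\in C_c^\infty(U)$ be any cutoffs with $0\le\chi_a\le1$, $\chi_a=1$ on
$U\setminus\Sigma_a$ and $|\nabla\chi_a|\le C/a$.

\begin{proposition}\label{green}
Let $u$ be a distributional solution and $\vp\in C_c^\infty(\R^d)$. The limits
\[
I_t=\lim_{a\to0}\int_0^t\ip u{\chi_a\nabla\vp}\circ dB_s,\qquad
S_t=\lim_{a\to0}\int_0^t\ip u{-\vp\nabla\chi_a}\circ dB_s
\]
exist in $L^1(\Omega)$ and do not depend on the cutoffs. The integrands converge
in $L^2([0,T]\times\Omega)$ to $\ip u{\nabla\vp}$ and
$\int_\Gamma\gamma u\,\vp\,\nn\,dr$. For every $t$, almost surely,
\begin{gather}
\ip{u(t)}\vp=\ip{u_0}\vp+\int_0^t\ip u{\dive(b\vp)}\,ds
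-\int_0^t\!\!\int_\Gamma\gamma u\,\vp\,b\cdot\nn\,dr\,ds+I_t-S_t,\label{G}\\
I_t=\int_0^t\ip u{\nabla\vp}\cdot dB_s+\frac12\int_0^t\ip u{\Delta\vp}\,ds
-\frac12\int_0^t\!\!\int_\Gamma\gamma u\,\nabla\vp\cdot\nn\,dr\,ds .\label{I}
\end{gather}
If $\vp=0$ on $\Gamma$, then $S_t=0$.
\end{proposition}

\begin{proof}
1. Suppose that $|G_a|\le Ca^{-1}\one_{\Sigma_a}$ and $G_a\,dx\to G\,dr$ in
$\mathcal D'(\R^d)$, with $G$ bounded. Then
$\ip{F\circ p}{G_a}\to\int_\Gamma FG\,dr$ for restrictions $F$ of smooth
functions, and by density for all $F\in L^1(\Gamma)$. With Theorem \ref{trace}
this gives
\[
\ip u{G_a}\to\int_\Gamma\gamma u\,G\,dr\qquad\text{in }L^2([0,T]\times\Omega).
\]
The inner trace of a $BV$ function is also attained in the mean over $\Sigma_a$
\cite[Section 5.3]{EG}, and $|b|\le\alpha$. So the same limit holds for $ub$ in
$L^1([0,T]\times\Omega)$, by dominated convergence.

\smallskip
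2. We have $\nabla\chi_a\,dx\to-\nn\,dr$, because $\chi_a\to\one_U$ in $L^1$.
Step 1 gives the convergence of the integrands. The It\^o correction of the
first integral is $\frac12\int_0^t\ip u{\dive(\chi_a\nabla\vp)}\,ds$, so step 1
also gives \eqref{I}. Now use $\vp\chi_a$ in \eqref{strat}. Every term other
than the one defining $S_t$ converges to its counterpart in \eqref{G}. Hence
$S_t$ exists, does not depend on the cutoffs, and satisfies \eqref{G}.

If $\vp=0$ on $\Gamma$, choose cutoffs with $|\nabla^2\chi_a|\le C/a^2$. Step 1
applies with $G=0$ to $\vp\nabla\chi_a$ and to $\dive(\vp\nabla\chi_a)$. So both
the It\^o integral and its correction tend to zero, and $S_t=0$.
\end{proof}

\subsection{Weak solutions for non-regular coefficients}

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{ibvp} is a distributional solution with initial
datum $u_0$ such that $\gamma u=u_b$ almost everywhere on
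$\Gamma_T\times\Omega$.
\end{definition}

\begin{remark}\label{literal}
A weak solution satisfies \eqref{G} with $u_b$ in place of $\gamma u$. In
\cite[Definition 2.8]{NO} one asks that, for all $\vp\in C_c^\infty(\R^d)$, the
process $\ip u\vp$ be a continuous semimartingale and satisfy \eqref{G} with the
ordinary Stratonovich integrals
\[
\int_0^t\ip u{\nabla\vp}\circ dB_s,\qquad
\int_0^t\Big(\int_\Gamma\gamma u\,\vp\,\nn\,dr\Big)\circ dB_s
\]
in place of $I_t$ and $S_t$. There $\gamma u$ stands for a function which equals
$u_b$ on a random influx zone $\Gamma^{\rm in}(\omega)\subset\Gamma$. We call
such a $u$ a \emph{literal solution}. Lemma \ref{influx} shows that
$\Gamma^{\rm in}$ has full measure in $\Gamma$. So both definitions prescribe
the data on the whole boundary.
\end{remark}

\begin{theorem}\label{exist}
Under \eqref{H1}, for all $u_0\in L^\infty(U)$ and $u_b\in L^\infty(\Gamma_T)$,
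problem \eqref{ibvp} has a weak solution with
$|u|\le M:=\max\{\|u_0\|_\infty,\|u_b\|_\infty\}$.
\end{theorem}

\begin{proof}
1. Let $b^m=\one_{\{\alpha(t)\le m\}}\,b*\rho_{1/m}$. These drifts are regular in
the sense of Lemma \ref{regular}, and $|b^m|\le\alpha$. Moreover $b^m\to b$ and
$\dive b^m\to\dive b$ in $L^1(U_T)$. Take $g_m\in C([0,T]\times\Gamma)$ with
$|g_m|\le M$ and $g_m\to u_b$ in $L^2(\Gamma_T)$. Let $u^m$ be given by
\eqref{formula} for $b^m,u_0,g_m$.

Since $|u^m|\le M$, a subsequence converges weakly-$*$ to some $u$ with
$|u|\le M$. The progressively measurable fields form a closed subspace of $L^2$,
and the It\^o integral is a bounded linear operator on it, hence weakly
continuous. So \eqref{ito} passes to the limit for almost every $(t,\omega)$,
and its right side provides the continuous version of $\ip u\vp$. Thus $u$ is a
distributional solution. It has a trace by Theorem \ref{trace}.

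\smallskip
2. We identify the trace from its first two moments. The field $(u^m)^2$ is also
of the form \eqref{formula}, with data $u_0^2$ and $g_m^2$. So $\E u^m$ and
$\E(u^m)^2$ both solve $Lv=0$ with drift $b^m$, and Lemma \ref{layer} applies to
them with constants independent of $m$. Let $a\to0$ in that lemma, using Lemma
\ref{regular} and dominated convergence. For $\zeta\in C_c^\infty(\R^d)$ we get
\[
\Big|\Lambda^t_\delta(\zeta\,\E u^m)-\int_0^t\!\!\int_\Gamma\zeta g_m\,dr\,ds\Big|
\le C_\zeta\,\delta,\qquad
\Lambda_\delta\,\E(u^m)^2\le\|g_m\|_{L^2(\Gamma_T)}^2+C\delta .
\]
By weak convergence and weak lower semicontinuity, both inequalities hold with
$u,u_b$ in place of $u^m,g_m$. Letting $\delta\to0$, we find $\E\gamma u=u_b$
and $\E\|\gamma u\|^2_{L^2(\Gamma_T)}\le\|u_b\|^2_{L^2(\Gamma_T)}$. Hence
\[
\E\|\gamma u-u_b\|^2_{L^2(\Gamma_T)}
=\E\|\gamma u\|^2_{L^2(\Gamma_T)}-\|u_b\|^2_{L^2(\Gamma_T)}\le0 .\qedhere
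\]
\end{proof}

\section{Uniqueness}

We begin with the renormalization property. It was obtained in \cite{AF} from
the deterministic $BV$ theory. The proof below uses the noise instead.

\begin{lemma}\label{renorm}
Assume \eqref{H1}. If $u$ is a distributional solution and $\beta\in C^2(\R)$,
then $\beta(u)$ is a distributional solution with initial datum $\beta(u_0)$. In
particular $L(\E\beta(u))=0$ in $U$.
\end{lemma}

\begin{proof}
1. Fix $\vp\in C_c^\infty(U)$, and a non-negative $\phi\in C_c^\infty(U)$ equal
to one on $\supp\vp$. For small $\ve$, the field $u_\ve=u*\rho_\ve$ satisfies
\eqref{chain} near $\supp\phi$, with
\[
R=\dive\tau_\ve+\big[(u\dive b)*\rho_\ve-u_\ve\dive b\big],\qquad
\tau_\ve=b\,u_\ve-(bu)*\rho_\ve .
\]
So $\beta(u_\ve)$ satisfies \eqref{ito} up to the error
$e_\ve(t)=\int_0^t\ip{\beta'(u_\ve)R}\vp\,ds$. For each $t$ and $\omega$,
$\beta(u_\ve(t))\to\beta(u(t))$ in $L^2(U)$, boundedly. It is therefore enough to
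show that $\E|e_\ve(t)|\to0$ for each $t$.

The bracket in $R$ tends to zero in $L^1(U_T\times\Omega)$. Also
$|\tau_\ve|\le\ve\|u\|_\infty D_\ve$, where
\[
D_\ve(t,x)=\int\frac{|b(t,x)-b(t,x-\ve z)|}\ve\,\rho(z)\,dz
\]
is deterministic and bounded in $L^1(U_T)$. Put
\[
v_\ve=\E|\ve\nabla u_\ve|^2,\qquad q_\ve=\phi^2v_\ve .
\]
We integrate $\dive\tau_\ve$ by parts. The term containing $\nabla\vp$ is
$O(\ve)$. For the other term we use the Cauchy--Schwarz inequality, and obtain
\begin{equation}\label{error}
\E|e_\ve(t)|\le o(1)+C\int_{U_T}\phi\,D_\ve\,\E|\ve\nabla u_\ve|
\le o(1)+C\Big(\int_{U_T}q_\ve D_\ve\Big)^{1/2}.
\end{equation}

\smallskip
2. We have $\ve\partial_iu_\ve=u*(\partial_i\rho)_\ve$, and the kernel
$\partial_i\rho$ has integral zero. So $v_\ve$ is uniformly bounded and tends to
zero in $L^2(U_T)$. By Lemma \ref{moll}, $f_\ve=Lv_\ve$ is bounded in $L^1$ near
$\supp\phi$. Testing the identity
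$L(v_\ve^2)=2v_\ve f_\ve-|\nabla v_\ve|^2$ with $\phi^2$ gives
\[
\int_{U_T}\phi^2|\nabla v_\ve|^2
=\ip{v_\ve^2(0)-v_\ve^2(T)}{\phi^2}
+\int_{U_T}\big(v_\ve^2\,A(\phi^2)+2\phi^2v_\ve f_\ve\big)\le C .
\]
Thus $q_\ve$ is uniformly bounded, $q_\ve\to0$ in $L^2$, and $\nabla q_\ve$ is
bounded in $L^2$. These three properties pass to the averages
\[
\bar q_\ve(t,y)=\int_0^1\!\!\int q_\ve(t,y+s\ve z)\,\rho(z)\,dz\,ds,
\]
which are smooth in $y$ and supported in $U$ for small $\ve$. In particular
$\nabla\bar q_\ve\rightharpoonup0$ in $L^2(U_T)$.

\smallskip
3. Let $\mu_{ij}=\partial_ib^j(t)\,dt$, a finite signed measure on
$(0,T)\times U$. Then
\begin{equation}\label{bv}
\int_{U_T}q_\ve D_\ve\le\sum_{i,j}\int\bar q_\ve\,d|\mu_{ij}| .
\end{equation}
For smooth $b$ this follows by integrating $\nabla b$ along the segment from
$x-\ve z$ to $x$, and the general case follows by mollifying $b$. For
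$\psi\in C_c^\infty((0,T)\times U)$ and $N>0$, step 2 gives
\[
\int\one_{\{\alpha(t)\le N\}}\,\psi\,\bar q_\ve\,d\mu_{ij}
=-\int_{U_T}\one_{\{\alpha(t)\le N\}}\,b^j\,\partial_i(\psi\bar q_\ve)
\longrightarrow0,
\]
because $\one_{\{\alpha\le N\}}b$ is bounded. The functions
$\one_{\{\alpha\le N\}}\psi$ are dense in $L^1(|\mu_{ij}|)$, and $\bar q_\ve$ is
uniformly bounded. So $\int\sigma\bar q_\ve\,d\mu_{ij}\to0$ for every
$\sigma\in L^1(|\mu_{ij}|)$. The choice $\sigma=d\mu_{ij}/d|\mu_{ij}|$ shows that
the right side of \eqref{bv} tends to zero. By \eqref{error}, so does
$\E|e_\ve(t)|$.
\end{proof}

It follows that Proposition \ref{green} holds with $\beta(u)$, $\beta(u_0)$,
$\beta(\gamma u)$ in place of $u$, $u_0$, $\gamma u$, for every
$\beta\in C^2(\R)$. This is the renormalized trace identity of
\cite[Definition 2.6]{NO}, with the Stratonovich integrals taken from inside.

\begin{theorem}\label{unique}
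Under \eqref{H1} and \eqref{H2}, two weak solutions of \eqref{ibvp} with the
same data coincide almost everywhere in $U_T\times\Omega$. The same is true of
two literal solutions.
\end{theorem}

\begin{proof}
1. Let $u$ be the difference of two weak solutions, and let $v=\E u^2$. By Lemma
\ref{renorm}, $Lv=0$ in $U$ and $v(0)=0$. Since $\gamma u=0$, we have
$\Lambda_av\to0$ as $a\to0$. Take $\vp=\Theta$ in \eqref{par}. Using
\eqref{Theta} and \eqref{H2}, and discarding the term
$-\frac12\Lambda_\delta^tv\le0$, we get
\[
\frac{\delta-a}2\int_{U\setminus\Sigma_\delta}v(t)\,dx
\le\frac\delta2\int_0^t\lambda\int_Uv\,dx\,ds+\frac12\Lambda_av
+C\int_0^T(1+\alpha)\int_{\Sigma_\delta}v\,dx\,ds .
\]
Let $a\to0$ and divide by $\delta/2$. The functions
$s\mapsto\delta^{-1}\int_{\Sigma_\delta}v(s)\,dx$ are uniformly bounded and tend
to zero in $L^1(0,T)$ as $\delta\to0$. So the last term disappears in the limit,
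by dominated convergence, and
\[
\int_Uv(t)\,dx\le\int_0^t\lambda(s)\int_Uv(s)\,dx\,ds .
\]
Gronwall's lemma gives $v=0$.

\smallskip
2. Let $u$ be the difference of two literal solutions. By Lemma \ref{influx},
the integrals over $\Gamma$ in their two equations are the same, and they
cancel. So $u$, extended by zero, satisfies \eqref{strat} with $u_0=0$ for all
$\vp\in C_c^\infty(\R^d)$. In an open ball containing $\overline U$ it is
therefore a weak solution with zero data. Step 1, applied in this ball, gives
$u=0$.
\end{proof}

\section{Appendix}

Here we justify what was said about the formulation in \cite{NO}.

The influx zone $\Gamma^{\rm in}(\omega)$ of that paper consists of the points
$Y_{\kappa,t}(x)$ with $\kappa(t,x)>0$. Thus it contains every $r\in\Gamma$ from
which a characteristic starts at some time $s>0$ and then stays in $U$ during an
interval $(s,t]$. For non-regular $b$ this presupposes a flow of
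characteristics. The next lemma holds whichever flow is used.

\begin{lemma}\label{influx}
Almost surely, $\Gamma\setminus\Gamma^{\rm in}(\omega)$ has surface measure
zero.
\end{lemma}

\begin{proof}
Fix $r\in\Gamma$. Let $s$ be the time at which the Brownian motion
$W=-\nn(r)\cdot B$ attains its minimum on $[0,T]$. This time has the arcsine
law, so it is almost surely a Lebesgue point of $\alpha$ in $(0,T)$.

We use three classical facts. The path $W_{s+\cdot}-W_s$, rescaled to unit
length, is a Brownian meander \cite{De}. The law of the meander is absolutely
continuous with respect to that of the three-dimensional Bessel process on
$[0,1]$ \cite{Im}. That process, divided by $t^{2/3}$, tends to infinity as
$t\downarrow0$ (\cite{DE} and time inversion). Hence, almost surely,
$W_t-W_s\ge(t-s)^{2/3}$ for all $t>s$ close to $s$.

A characteristic with $X_s=r$ satisfies $|X_t-r-(B_t-B_s)|\le\int_s^t\alpha$. By
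Taylor's formula and the $3/8$-H\"older continuity of $B$,
\[
h(X_t)\ge W_t-W_s-C\int_s^t\alpha-C|B_t-B_s|^2
\ge(t-s)^{2/3}-C(\omega)(t-s)^{3/4}>0
\]
for all $t>s$ close to $s$. So $r\in\Gamma^{\rm in}$ almost surely. The
conditions on $B$ used here are jointly measurable in $(r,\omega)$, and Fubini's
theorem concludes the proof.
\end{proof}

\begin{proposition}\label{false}
If $b=0$, $u_b=0$ and $\int_Uu_0\,dx\ne0$, there is no literal solution.
\end{proposition}

\begin{proof}
By Lemma \ref{influx}, all the integrals over $\Gamma$ vanish. Test functions
equal to $1$ and to $x_1$ near $\overline U$ then give
\[
\ip{u(t)}1=\ip{u_0}1,\qquad\ip{u(t)}{x_1}=\ip{u_0}{x_1}+B^1_t\,\ip{u_0}1 .
\]
The second identity is impossible for $u\in L^\infty(U_T\times\Omega)$.
\end{proof}

For example, let $U=(0,1)$, $b=0$, $u_0=1$ and $u_b=0$. The weak solution is
given by \eqref{formula}, and $\ip{u(t)}1=(1-\osc_{[0,t]}B)^+$. For $\vp=1$ on
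$U$, formula \eqref{G} gives $S_t=\min\{1,\osc_{[0,t]}B\}$. Mass leaves through
the boundary although the trace is zero, and the ordinary Stratonovich integral
of the trace does not record this loss.

\begin{proposition}\label{nosemi}
Let $U=(0,\pi)$, $T=2\pi$, $b=0$ and $u_0=0$. There is $g\in C[0,T]$ such that,
for the weak solution with $u_b(t,0)=u_b(t,\pi)=g(t)$, the process
$M^g_t=\ip{u(t)}1$ is not a semimartingale.
\end{proposition}

\begin{proof}
1. Suppose that every $M^g$ is a semimartingale. By \cite{Em}, semimartingales
form a complete metrizable vector space, in which $M^m\to0$ means that
$M^m_0\to0$ and $\int_0^\cdot H^m\,dM^m\to0$ uniformly in probability, for all
predictable $H^m$ with $|H^m|\le1$. The linear map $g\mapsto M^g$ has closed
graph, because $|M^g|\le\pi\|g\|_\infty$. So it is continuous. For $g(t)=\sin mt$
put
\[
P_m=\int_0^{2\pi}g\,dM^g=-m\int_0^{2\pi}\cos(mt)\,M^g_t\,dt .
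\]
Then $P_m/\sqrt m\to0$ in probability.

By \eqref{formula}, $u(t,x)=u(s,x-B_t+B_s)$ whenever $h(x)>\osc_{[s,t]}B$. Hence
$|M^g_t-M^g_s|\le C\osc_{[s,t]}B$. Since the cosine has mean zero on each of its
$m$ periods, it follows that $\|P_m\|_{L^2(\Omega)}\le C\sqrt m$. Therefore
$\E P_m=o(\sqrt m)$.

\smallskip
2. For odd $k$, let $y_k=k^{-1}\E\ip u{\sin kx}$. Proposition \ref{green} gives
\[
y_k'+\tfrac12k^2y_k=g,\qquad y_k(0)=0,
\]
and so $|y_k|\le2/m$ by the second mean value theorem. The sine series of the
constant $1$ gives $\E M^g=\frac4\pi\sum_{k\text{ odd}}y_k$, and this series
converges uniformly. Thus
\[
\E P_m=\frac4\pi\sum_{k\text{ odd}}\int_0^{2\pi}g\,y_k'\,dt .
\]
Each integral equals $\int(y_k')^2+\frac14k^2y_k(2\pi)^2$, so it is
non-negative. It also equals $\pi-\frac12k^2\int gy_k$, which is at least
$\pi/2$ when $k\le\sqrt m/2$. So $\E P_m\ge c\sqrt m$ for large $m$, which
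contradicts step 1.
\end{proof}

\end{document}
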